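\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{restatemain}{Theorem \ref{main}}
\newtheorem*{restatesplit}{Theorem \ref{split}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zw}{\mathbb{Z}^\omega}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title[A short construction of a Haar meager set]{A short construction of a Haar meager set\\ that is not strongly Haar meager}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Borel set in an abelian Polish group is \emph{Haar meager}, in the sense of Darji, when some continuous map from a nonempty compact metric space into the group pulls all its translates back to meager sets. It is \emph{strongly Haar meager} when the inclusion map of a compact subset does so. Elekes, Nagy, Po\'or and Vidny\'anszky separated these notions by a $G_\delta$ subset of $\mathbb{Z}^\omega$. We give a short elementary proof of their theorem. Our set is defined by an explicit condition on the coordinates, and the witnessing map is addition on a product of two compact sets. The same set turns out to be the union of two strongly Haar meager sets, which answers a second question of Darji.
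\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Darji \cite{Da} proposed Haar meager sets as the Baire category analogue of Haar null sets. The survey \cite{EN} covers both theories. Throughout the introduction, $G$ is an abelian Polish group.

\begin{definition}
Let $A\subseteq G$. A continuous map $f$ from a nonempty compact metric space $K$ to $G$ is a \emph{witness function} for $A$ if, for some Borel set $B\supseteq A$, all the sets $f^{-1}(B+g)$, $g\in G$, are meager in $K$. Sets that have a witness function are \emph{Haar meager}.
\end{definition}

Allowing only inclusion maps gives a more restrictive notion.

\begin{definition}
A nonempty compact set $C\subseteq G$ is a \emph{witness set} for $A$ if, for some Borel set $B\supseteq A$, all the sets $(B+g)\cap C$, $g\in G$, are meager in $C$. Sets that have a witness set are \emph{strongly Haar meager}.
\end{definition}

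Darji proved that the first class is a $\sigma$-ideal and left two problems about the second \cite[Problems 2 and 3]{Da}.

\begin{question}[Darji]\label{darji}
Do the two classes coincide? Is the second class at least a $\sigma$-ideal?
\end{question}

Dole\v zal, Rmoutil, Vejnar and Vlas\'ak \cite[Example 11]{DRVV} found a witness function whose range is not a witness set. On the other hand, Banakh, G\l\k{a}b, Jab\l o\'nska and Swaczyna \cite{BGJS} proved that the classes coincide if every compact subset of $G$ lies in a compact subgroup. The first problem was then settled in \cite{ENPV}.

\begin{theorem}[Elekes--Nagy--Po\'or--Vidny\'anszky]\label{main}
Some $G_\delta$ set $R\subseteq\Zw$ is Haar meager without being strongly Haar meager.
\end{theorem}

As shown in the same paper, $G_\delta$ cannot be replaced by $F_\sigma$ here.

Our aim is a simpler proof of Theorem \ref{main}. The only earlier proof we know of is the one in \cite{ENPV}, which has three stages. First, the hyperspace of compact subsets of $\Zw$ is embedded in the Cantor set, in order to move all compact sets apart from each other so that their union is closed. Next, the domain of a witness function is assembled from a tree of Cantor sets. Finally, certain translates of these Cantor sets are deleted from the closed set, and a recursion shows that enough is left.

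The proof below needs no hyperspace, no separation of the translates and no tree. It rests on two lemmas, each proved in a few lines. Lemma \ref{translate} moves any compact set into a closed set $F$, defined by explicit inequalities, so tightly that its generic point attains equality infinitely often. Such a point is pushed out of $F$ by infinitely many unit vectors. Lemma \ref{room} gives a map that always leaves room for adding any sufficiently late unit vector. We also recover both stronger properties obtained in \cite{ENPV}: the preimages of the translates of $R$ are nowhere dense, and every nonempty compact set meets some translate of $R$ in a relatively comeager set.

Several ingredients come from earlier work. From \cite{ENPV} we keep the plan of thinning out a closed set that contains a translate of every compact set, the use of extremal values of coordinates, and the two cases in Claim \ref{small}. An enumeration of the finite sequences is used in a similar way to define a $G_\delta$ subset of $\Zw$ in \cite[Section 5]{DRVV}. Sums are a standard source of witness functions \cite{Da,DRVV}. In particular, Banakh and Jab\l o\'nska \cite{BJ} use them to derive Haar meagerness from a condition on translates along a null sequence.

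The proof of Theorem \ref{main} is complete at the end of Section \ref{sec:main}. In Section \ref{sec:split} we use the explicit form of the example to answer the second part of Question \ref{darji}. It is listed as open in \cite{ENPV,EN}, even for finite unions, and we are not aware of a previous solution.

\begin{theorem}\label{split}
There are two strongly Haar meager Borel subsets of $\Zw$ whose union is not strongly Haar meager.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

The group $\Zw$ carries the product of the discrete topologies. For $x\in\Zw$ we write $x\res k=(x_0,\ldots,x_{k-1})$. The unit vector $e_n$ has $1$ in coordinate $n$ and $0$ elsewhere. A \emph{cylinder of length $k$} is a set $[s]=\{x\in\Zw : x\res k=s\}$ with $s\in\Z^k$. The cylinders form a countable base of clopen sets.

Fix a list $W_0,W_1,\ldots$ of all cylinders, with repetitions allowed, in which $W_n$ has length at most $n$. (Start from any list and insert enough copies of the cylinder $\Zw$ of length $0$.) Thus
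\begin{equation}\label{past}
\text{whether $x\in W_n$ depends only on $x\res n$.}
\end{equation}

The proof of Theorem \ref{main} uses nothing beyond the Baire category theorem. In Section \ref{sec:split} we also use that a nonmeager Borel subset of a Polish space is comeager in some nonempty open set; see \cite[Section 8]{Ke}.

\section{Translating the compact sets into a closed set}

It is well known that a nonempty compact subset of $\Zw$ can be moved into the nonpositive cone by subtracting the maximum of each coordinate. We do the same, but let coordinate $n$ attend only to the cylinder $W_n$.

\begin{definition}
Let
\[F=\{x\in\Zw : x_n\le 0\text{ for every $n$ such that }x\in W_n\}.\]
\end{definition}

This set is closed, since its complement is $\bigcup_n\{x\in W_n : x_n>0\}$.

\begin{lemma}\label{translate}
Every compact set $C\subseteq\Zw$ has a translate $D=C+t$ such that
\[\max\{y_n : y\in D\cap W_n\}=0\qquad\text{whenever }D\cap W_n\ne\emptyset.\]
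In particular, $D\subseteq F$.
\end{lemma}

\begin{proof}
We choose $t$ recursively. By \eqref{past}, the values $t_0,\ldots,t_{n-1}$ already determine the compact set $C_n=\{x\in C : x+t\in W_n\}$. Put $t_n=-\max\{x_n : x\in C_n\}$ if $C_n\neq\emptyset$, and $t_n=0$ otherwise. As $D\cap W_n=C_n+t$, this $t$ works.
\end{proof}

\section{The witness function}

\begin{definition}\label{fdef}
Let $Q=\{0,1\}^\omega\subseteq\Zw$ and
\[P=\{p\in\Zw : p_n\ge0\text{ and }p_0+\dots+p_n\le n+1\text{ for every }n\}.\]
Put $K=P\times Q$ and define $f:K\to\Zw$ by $f(p,q)=p+q$.
\end{definition}

The set $P$ is closed in $\prod_n\{0,\ldots,n+1\}$, so $f$ is a continuous map on a nonempty compact metrizable space.

\begin{fact}\label{pfact}
Let $p\in P$ and $m\in\omega$.
\begin{enumerate}
\item The sequence $(p_0,\ldots,p_{m-1},1,0,0,\ldots)$ belongs to $P$.
\item If $p_m\ge1$ and $n>m$, then $p-e_m+e_n\in P$.
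\end{enumerate}
\end{fact}

\begin{proof}
The sequence in (1) has total sum at most $m+1$. In (2), moving a unit to the right increases no partial sum.
\end{proof}

\begin{lemma}\label{room}
For every nonempty open set $U\subseteq K$ there are a nonempty open set $V\subseteq U$ and $m\in\omega$ such that
\[f(V)+e_n\subseteq f(U)\qquad\text{for all }n>m.\]
\end{lemma}

\begin{proof}
Shrinking $U$, we may assume that $U=K\cap([s]\times[s'])$, where $s$ and $s'$ have the same length $m$. The open set $V=\{(p,q)\in U : p_m=1,\ q_m=0\}$ is nonempty by Fact \ref{pfact}(1). If $(p,q)\in V$ and $n>m$, then the pair $(p-e_m+e_n,\,q+e_m)$ lies in $U$ by Fact \ref{pfact}(2), and $f$ maps it to $p+q+e_n$.
\end{proof}

\section{The example and the proof of the main theorem}\label{sec:main}

\begin{restatemain}
Some $G_\delta$ set $R\subseteq\Zw$ is Haar meager without being strongly Haar meager.
\end{restatemain}

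\begin{proof}
Let $Z_n$ be the clopen set $\{x\in W_n : x_n=0\}$, and let
\[R=\{x\in F : x\in Z_n\text{ for infinitely many }n\}=F\cap\bigcap_{m\in\omega}\bigcup_{n\ge m}Z_n.\]
This is a $G_\delta$ set. If $x\in Z_n$, then $x+e_n$ lies in $W_n$ by \eqref{past} and has $1$ in coordinate $n$, so $x+e_n\notin F$. Hence
\begin{equation}\label{exit}
x\in R\quad\Longrightarrow\quad x+e_n\notin F\text{ for infinitely many }n.
\end{equation}

\begin{claim}\label{small}
For every $g\in\Zw$, the set $f^{-1}(R+g)$ is nowhere dense in $K$.
\end{claim}

\begin{proof}
Given a nonempty open set $U\subseteq K$, we find a nonempty open set $V\subseteq U$ that misses $f^{-1}(R+g)$.

\textbf{Case 1:} $f(U)\nsubseteq F+g$. Take $V=U\setminus f^{-1}(F+g)$.

\textbf{Case 2:} $f(U)\subseteq F+g$. Take $V$ and $m$ from Lemma \ref{room}. If $z\in V$, then $f(z)-g+e_n\in F$ for all $n>m$, so $f(z)-g\notin R$ by \eqref{exit}.
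\end{proof}

\begin{claim}\label{large}
For every nonempty compact set $C\subseteq\Zw$ there is $t\in\Zw$ such that $(R-t)\cap C$ is comeager in $C$.
\end{claim}

\begin{proof}
Take $D=C+t$ from Lemma \ref{translate}. As $D\subseteq F$, it suffices to show that for each $m$ the relatively open set $D\cap\bigcup_{n\ge m}Z_n$ is dense in $D$. Let $x\in D$ and $k\ge m$. The cylinder $[x\res k]$ is $W_n$ for some $n\ge k$. It meets $D$, so by the lemma it contains a point of $D\cap Z_n$.
\end{proof}

By Claim \ref{small}, $f$ is a witness function for $R$. By Claim \ref{large} and the Baire category theorem, $R$ has no witness set.
\end{proof}

\section{Splitting the example}\label{sec:split}

Neither $P$ nor $Q$ is a witness set for $R$, but each of them handles a part of it.

\begin{restatesplit}
There are two strongly Haar meager Borel subsets of $\Zw$ whose union is not strongly Haar meager.
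\end{restatesplit}

\begin{proof}
Split $R$ into the Borel sets
\begin{align*}
R_Q&=\{x\in R : \{x-e_m,\,x+e_m\}\cap R=\emptyset\text{ for infinitely many }m\},\\
R_P&=R\setminus R_Q.
\end{align*}
Fix $g\in\Zw$.

\begin{claim}
The set $A=(R_Q+g)\cap Q$ is meager in $Q$.
\end{claim}

\begin{proof}
Otherwise $A$ is comeager in $U=Q\cap[s]$ for some $k$ and $s\in\{0,1\}^k$. For $m\ge k$, let $\sigma_m$ be the homeomorphism of $U$ that replaces $q_m$ by $1-q_m$. The Baire category theorem gives $q\in A\cap U$ with $\sigma_m(q)\in A$ for all $m\ge k$. Then $x=q-g$ lies in $R_Q$, although for every $m\ge k$ one of the points $x\pm e_m$ lies in $R$. This is a contradiction.
\end{proof}

\begin{claim}
The set $(R_P+g)\cap P$ is nowhere dense in $P$.
\end{claim}

\begin{proof}
Otherwise it is dense in a nonempty set $U=P\cap[s]$, where $s\in\Z^k$ for some $k$. Since $F$ is closed, $U-g\subseteq F$. Pick $p\in U$ with $x=p-g\in R_P$, and consider any of the infinitely many $m\ge k$ with $x\in Z_m$. We have seen that $x+e_m\notin F$, so $x+e_m\notin R$.

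By Fact \ref{pfact}(1), the point $p'=(p_0,\ldots,p_{m-1},1,0,0,\ldots)$ lies in $U$, so $p'-g\in F$. Also $p'-g\in W_m$ by \eqref{past}. Therefore $1-g_m\le 0=p_m-g_m$, that is, $p_m\ge1$. Fact \ref{pfact}(2) now gives
\[x-e_m+e_n\in U-g\subseteq F\qquad\text{for all }n>m,\]
so $x-e_m\notin R$ by \eqref{exit}. Thus $x\in R_Q$, contrary to the choice of $p$.
\end{proof}

Hence $Q$ is a witness set for $R_Q$ and $P$ is a witness set for $R_P$, while $R_P\cup R_Q=R$ has none.
\end{proof}

\section{Open questions}

The authors of \cite{ENPV} ask in which groups the two notions agree. They state without proof that a countable product of countable discrete abelian groups is such a group exactly when all but finitely many factors are torsion groups. Our argument gives the necessity of this condition.

\begin{remark}
Suppose that infinitely many factors of such a product $G=\prod_n G_n$ are not torsion groups. After merging finite blocks of factors, each $G_n$ has an element $u_n$ of infinite order. Identify $\Zw$ with the subgroup $\prod_n\Z u_n$. Choosing representatives of the cosets of $\Z u_n$ yields a function $\psi_n:G_n\to\Z$ with $\psi_n(a+ku_n)=\psi_n(a)+k$ for all $a\in G_n$ and $k\in\Z$. Let the $W_n$ list the cylinders of $G$, and apply $\psi_n$ to the $n$th coordinate in the definitions of $F$ and $Z_n$ and in Lemma \ref{translate}. Sections \ref{sec:prelim}--\ref{sec:main}, with the same $K$ and $f$, then prove Theorem \ref{main} for $G$.
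\end{remark}

Lemma \ref{translate} depends on the freedom to choose the coordinates of $t$ with no convergence requirement. The argument therefore does not decide the following.

\begin{question}
Does every infinite-dimensional separable Banach space contain a Haar meager set that is not strongly Haar meager?
\end{question}

In $\Zw$, a single set refutes both parts of Question \ref{darji}. We do not know whether the two parts can have different answers in some other group.

\begin{question}
Suppose that the strongly Haar meager subsets of an abelian Polish group form an ideal. Must this ideal contain all Haar meager sets?
\end{question}

\end{document}
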